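\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand{\SC}{{\mathsf C}}
\newcommand{\SE}{{\mathsf E}}
\newcommand{\SF}{{\mathsf F}}
\newcommand{\SH}{{\mathsf H}}
\newcommand{\SJ}{{\mathsf J}}
\newcommand{\SL}{{\mathsf L}}
\newcommand{\SP}{{\mathsf P}}
\newcommand{\SX}{{\mathsf X}}
\newcommand{\SZ}{{\mathsf Z}}
\newcommand{\om}{\omega}

\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\Large\bf An elementary metric operator for\\[1mm]
non--Hermitian spin chains}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
A short proof is given of Bytsko's theorem that the open
$U_q(sl_2)$--invariant chain of spin $S$ and length $N$, with arbitrary
real nearest--neighbour couplings, is quasi--Hermitian when
$q=e^{i\gamma}$ lies in an explicit arc around $1$. The metric operator is
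independent of the couplings. It is the product of the spin reversal, a
power of a ladder operator, and a polynomial in the Casimir element.
Neither R--matrices nor Clebsch--Gordan coefficients are needed. The proof
covers the interval $|\gamma|<\pi/(2NS)$, which contains the original one.
For $N\geq 3$ the statement is shown to fail at the end points of this
interval.
\end{abstract}

\section*{Introduction}

An operator $\SH$ in a finite dimensional Hilbert space is called
{\em quasi--Hermitian} if
\begin{equation}\label{Heta}
 \eta\,\SH=\SH^*\eta
\end{equation}
for some positive definite Hermitian operator $\eta$, which is then
called a {\em metric operator} \cite{Di,SGH}. In that case
$\eta^{1/2}\SH\,\eta^{-1/2}$ is Hermitian, so $\SH$ is diagonalizable and
has real eigenvalues. A sum of quasi--Hermitian operators may lose this
property. For a spin chain one therefore looks for a {\em universal}
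metric operator, that is, one shared by all the local terms of the
Hamiltonian.

Bytsko \cite[Prop.~3]{By} found such an operator for the general open
$U_q(sl_2)$--invariant nearest--neighbour chain of spin $S$ and length
$N$, where $q=e^{i\gamma}$. He proved in this way that the chain is
quasi--Hermitian for all real couplings if
\begin{equation}\label{old}
 |\gamma|<\frac{\pi}{(NS-s_0)(NS+s_0+1)}\,,
\end{equation}
where $s_0\in\{0,\frac12\}$ is the fractional part of $NS$. His metric
operator is a combination of two products of $N(N-1)/2$ R--matrices. The
proof uses the Yang--Baxter equation, a twisted comultiplication and
Drinfeld's central element to compute a determinant, and ends with a
continuity argument in $\gamma$.

For $S=\frac12$, Korff and Weston \cite{KW} had already obtained a
universal metric operator for $|\gamma|<\pi/N$. They built it from the
path basis, by means of $q$--deformed Clebsch--Gordan coefficients, and
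then rewrote it as the spin reversal times an element of the quantum group
(see also \cite[Thm.~2]{Ko}). Invariant Hermitian forms on tensor
products were studied by Kirillov \cite{Ki} and Wenzl \cite{We}. Wenzl
corrects the R--matrix by a square root of the ribbon element and obtains
positivity by continuity in $q$. For $U_q(sl_2)$, the signatures of these
forms were computed in \cite{KL} with the help of the $q$--Vandermonde
identity. For the homogeneous chain of spin $\frac12$, the spectrum is
known to be real for all real $\gamma$ \cite{MRRS}.

Here we prove Bytsko's theorem from the commutation relations of
$U_q(sl_2)$ and the ordinary theory of spin. Two ideas are borrowed. The
shape of the metric operator, spin reversal times powers of the ladder
operators, is that of Korff and Weston. The passage from invertibility to
positivity by continuity is used in \cite{We,By}, and is also familiar
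from proofs of the Hodge--Riemann relations \cite{Mc,AHK}. The
simplification comes from the observation that the exact coefficients in
the formula of Korff and Weston are irrelevant and only their signs
matter. These signs are supplied by a polynomial whose roots separate the
eigenvalues of the Casimir element. The resulting operator is defined for
every $S$ without decomposing the state space. It is visibly continuous in
$\gamma$, and its invertibility follows from one product formula.

Section~1.1 defines the model, and Section~1.2 describes the effect of
the spin reversal. In Section~2.1 we write down the metric operator and
obtain the main result, Proposition~\ref{MAIN}. Section~2.2 concerns the
end points of the interval and is not needed for that result. The
Appendix contains the proofs of two lemmas and of Proposition~\ref{END}.

\section{Spin chains with $U_q(sl_2)$ symmetry}

\subsection{Preliminaries}

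The model and its conventions are those of \cite{By}. Fix $N\geq2$ and
$S\in\{\frac12,1,\frac32,\ldots\}$, and put $M=NS$. We write
$[t]=\sin\gamma t/\sin\gamma$, with $[t]=t$ for $\gamma=0$. Except in
Section~2.2 and Appendix~\ref{AEND}, we assume that
\begin{equation}\label{range}
 |\gamma|<\frac{\pi}{2M}\,,\qquad\text{so that}\quad
 [t]>0\quad\text{for}\quad 0<t\leq 2M\,.
\end{equation}
The numbers $c_t=[t][t+1]$ satisfy $c_s-c_k=[s-k][s+k+1]$. Hence
\begin{equation}\label{mono}
 c_k<c_s\qquad\text{if}\quad -s\leq k\leq s-1\quad\text{and}\quad s\leq M\,.
\end{equation}

Each node carries a space $V^S$ with an orthonormal basis
$\om_{-S},\ldots,\om_S$ and the operators
\begin{equation}\label{rep}
 E\,\om_k=\sqrt{[S-k][S+k+1]}\;\om_{k+1}\,,\qquad F=E^*\,,\qquad
 Z\,\om_k=k\,\om_k\,.
\end{equation}
Their copies at the $n$--th node of $\mathfrak H=(V^S)^{\otimes N}$ are
denoted by $E_n,F_n,Z_n$. The algebra $U_q(sl_2)$ acts in $\mathfrak H$
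through $\SZ=Z_1+\dots+Z_N$ and
\begin{equation}\label{glob}
\begin{aligned}
 \SE&=\sum_{n=1}^N q^{Z_1+\dots+Z_{n-1}}\,E_n\,q^{-Z_{n+1}-\dots-Z_N},\\
 \SF&=\sum_{n=1}^N q^{Z_1+\dots+Z_{n-1}}\,F_n\,q^{-Z_{n+1}-\dots-Z_N}.
\end{aligned}
\end{equation}
Let $W_m$, $m=-M,\ldots,M$, be the eigenspace of $\SZ$ with eigenvalue
$m$, and let $\Pi_m$ be the orthogonal projector onto it. The defining
relations of the algebra say that $\SE$ raises $m$ by one, $\SF$ lowers
$m$ by one, and $\SE\SF-\SF\SE=[2\SZ]$. The Casimir element
\begin{equation}\label{Cas}
 \SC=\SF\SE+[\SZ][\SZ+1]=\SE\SF+[\SZ][\SZ-1]
\end{equation}
commutes with $\SE$, $\SF$ and $\SZ$.

The same formulae, written for the two nodes $n$ and $n+1$ alone, define
$\SE_{n,n+1}$, $\SF_{n,n+1}$, $\SZ_{n,n+1}$ and $\SC_{n,n+1}$. On the
summand $V^s$ of $V^S\otimes V^S=\bigoplus_{s=0}^{2S}V^s$ the Casimir
element equals $c_s$, and these values are distinct by \eqref{mono}. So
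the projectors onto the summands, and the Hamiltonian of the chain, are
\begin{equation}\label{Ham}
 \SP^{S,s}_{n,n+1}=\prod_{\substack{l=0\\ l\neq s}}^{2S}
 \frac{\SC_{n,n+1}-c_l}{c_s-c_l}\,,\qquad
 \SH=\sum_{n=1}^{N-1}\sum_{s=0}^{2S}b_{n,s}\,\SP^{S,s}_{n,n+1}\,,
 \qquad b_{n,s}\in\mathbb R\,.
\end{equation}
The nodes $n$ and $n+1$ enter the global generators only through
$\SE_{n,n+1}$, $\SF_{n,n+1}$ and $\SZ_{n,n+1}$. Therefore $\SC_{n,n+1}$,
and with it $\SH$, commutes with $\SE$, $\SF$ and $\SZ$.

\subsection{Spin reversal}

Let $\SJ=\SJ^*=\SJ^{-1}$ be the linear operator that replaces $\om_k$ by
$\om_{-k}$ at every node, and put
\[
 \SX^\sharp=\SJ\,\SX^*\SJ\,.
\]
This operation is antilinear and reverses products. By \eqref{rep}, it
fixes $E_n$ and $F_n$ and changes the sign of $Z_n$. Since
$\bar q=q^{-1}$, it also fixes $q^{\pm Z_n}$. Every term in \eqref{glob}
is thus a product of commuting fixed factors, and we get
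\begin{equation}\label{sharp}
 \SE^\sharp=\SE\,,\qquad \SF^\sharp=\SF\,,\qquad \SZ^\sharp=-\SZ\,,\qquad
 \Pi_m^\sharp=\Pi_{-m}\,.
\end{equation}
It follows that $\sharp$ exchanges the two expressions in \eqref{Cas}.
The same holds for two nodes, and $\SH$ is a sum of real polynomials in
the operators $\SC_{n,n+1}$. Hence
\begin{equation}\label{sharpH}
 \SC^\sharp=\SC\,,\qquad \SH^\sharp=\SH\,.
\end{equation}
For $S=\frac12$ these symmetry relations appear in \cite{KW}.

The last equality says that $\SJ$ solves \eqref{Heta}. But $\SJ$ is
indefinite, and we have to correct it by an operator that commutes
with~$\SH$.

\section{Quasi--Hermiticity of the chain}

\subsection{A universal metric operator}

We introduce an operator that maps each $W_m$ to $W_{-m}$, and a real
polynomial with one root between any two consecutive numbers of the
increasing sequence $c_{s_0},c_{s_0+1},\ldots,c_M$:
\begin{equation}\label{Lp}
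 \SL=\sum_{m\geq0}\SF^{2m}\,\Pi_m+\sum_{m>0}\SE^{2m}\,\Pi_{-m}\,,\qquad
 p(x)=\prod_{t=s_0+1}^{M}\Bigl(x-\frac{c_{t-1}+c_t}{2}\Bigr).
\end{equation}
Exactly $M-s$ factors of $p(c_s)$ are negative and none is zero, so
\begin{equation}\label{sign}
 (-1)^{M-s}\,p(c_s)>0\,,\qquad s=s_0,s_0+1,\ldots,M\,.
\end{equation}
The metric operator will be
\begin{equation}\label{eta}
 \eta=\SJ\,\SL\,p(\SC)\,.
\end{equation}

By \eqref{sharp}, we have
$(\SF^{2m}\Pi_m)^\sharp=\Pi_{-m}\SF^{2m}=\SF^{2m}\Pi_m$, and likewise for
the terms with $\SE$. So $\SL^\sharp=\SL$. As $\SL$ commutes with $\SC$,
the operator $\SX=\SL\,p(\SC)$ also satisfies $\SX^\sharp=\SX$. It
commutes with $\SH$ because it is a polynomial in $\SE$, $\SF$, $\SZ$.
Together with \eqref{sharpH}, this gives
\begin{equation}\label{symm}
 \eta^*=\SX^*\SJ=\SJ\,\SX=\eta\,,\qquad
 \eta\,\SH=\SJ\,\SH\,\SX=\SH^*\SJ\,\SX=\SH^*\eta\,.
\end{equation}
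Only positivity is left. It follows from two lemmas, proved in
Appendices~\ref{AINV} and~\ref{AZERO}.

\begin{lem}\label{INV}
The operator $\eta$ is invertible for $|\gamma|<\pi/(2M)$.
\end{lem}

\begin{lem}\label{ZERO}
The operator $\eta$ is positive definite for $\gamma=0$.
\end{lem}

The operators $\SJ$ and $\Pi_m$ do not depend on $\gamma$, while $\SE$,
$\SF$, $\SC$ and the coefficients of $p$ depend on it continuously. So the
least eigenvalue of the Hermitian operator $\eta$ is a continuous function
on the interval \eqref{range}. It is positive at $\gamma=0$ by
Lemma~\ref{ZERO} and never vanishes by Lemma~\ref{INV}. Hence it is
positive on the whole interval, which proves the main result.

\begin{propn}\label{MAIN}
Let $|\gamma|<\pi/(2NS)$. Then the operator \eqref{eta} is positive
definite and satisfies $\eta\,\SH=\SH^*\eta$ for every Hamiltonian
\eqref{Ham}. In particular, $\SH$ is quasi--Hermitian for all real
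couplings $b_{n,s}$, with a metric operator that does not depend on them.
\end{propn}

\begin{rem}
Proposition~\ref{MAIN} contains \cite[Prop.~3]{By}. Indeed, $N\geq2$
implies $M\geq s_0+1$, and therefore
\[
 (M-s_0)(M+s_0+1)-2M=(M+s_0)(M-s_0-1)\geq0\,.
\]
The intervals \eqref{old} and \eqref{range} coincide for $M=1,\frac32$,
and the second is strictly larger for $M\geq2$. For $S=\frac12$, the
second is the interval found in \cite{KW}.
\end{rem}

\begin{rem}
For $N=2$ and $S=\frac12$ we have $p(x)=x-\cos\gamma$, and in the product
basis
\[
 \eta=\begin{pmatrix}2\cos^2\gamma&0&0&0\\ 0&1&-i\sin\gamma&0\\
 0&i\sin\gamma&1&0\\ 0&0&0&2\cos^2\gamma\end{pmatrix}.
\]
The eigenvalues $2\cos^2\gamma$ and $1\pm\sin\gamma$ are indeed positive
for $|\gamma|<\pi/2$.
\end{rem}

\subsection{The end points of the interval}

Let now $|\gamma|=\pi/(2NS)$. For $N=2$ we have $c_{2S}=c_{2S-1}$, and
formula \eqref{Ham} for the projectors becomes singular. For $N\geq3$ we
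still have $[t]>0$ for $0<t\leq4S$, so the Hamiltonian is well defined and
has the same symmetry as before. However, it need not have a metric
operator, universal or not (the proof is in Appendix~\ref{AEND}).

\begin{propn}\label{END}
Let $N\geq3$ and $|\gamma|=\pi/(2NS)$. Then the Hamiltonian
$\SH=\sum_{n=1}^{N-1}\SC_{n,n+1}$, which corresponds to $b_{n,s}=c_s$, is
not diagonalizable.
\end{propn}

\section*{Conclusion}

The operator $\eta=\SJ\,\SL\,p(\SC)$ is a universal metric operator for
the chain \eqref{Ham} on the largest interval around $\gamma=0$ on which
one can exist. It is a different operator from the R--matrix expression of
\cite{By}, which plays no part in our argument, but it too is determined
by the symmetry alone. In fact, the proof uses only that $\SH$ commutes
with $\SE$, $\SF$, $\SZ$ and satisfies $\SH^\sharp=\SH$. So the same
$\eta$ serves for every operator with these two properties, whatever the
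range of its interaction.

For $N=3$, Proposition~\ref{MAIN} gives a real spectrum for
$|\gamma|<\pi/(6S)$. This confirms the cases $s=2S-1$ and $s=2S$ of
Conjecture~1 in \cite{By}. For special couplings the spectrum may stay
real on a wider interval, as it does in \cite{MRRS}, and our argument says
nothing about this.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{INV}}\label{AINV}

Let $m$ be a weight of either sign. By \eqref{Cas}, we have
$\SF\SE=\SC-c_m$ on $W_m$ and $\SE\SF=\SC-c_m$ on $W_{-m}$. Since $\SC$
commutes with $\SE$ and $\SF$, induction on $j$ shows that
\begin{equation}\label{prod}
 \SF^j\SE^j\ \text{ on }W_m\quad\text{and}\quad
 \SE^j\SF^j\ \text{ on }W_{-m}\quad\text{are both given by}\quad
 \prod_{k=m}^{m+j-1}(\SC-c_k)\,.
\end{equation}
We fix $m\geq0$ and use this formula twice.

First take $j=M-m+1$. Then $\SE^j$ vanishes on $W_m$ and $\SF^j$ vanishes
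on $W_{-m}$. So every eigenvalue of $\SC$ on $W_{\pm m}$ is one of the
numbers $c_s$, $s=m,m+1,\ldots,M$. By \eqref{sign}, $p(\SC)$ is invertible
on $W_{\pm m}$.

Next replace $m$ by $-m$ in \eqref{prod} and take $j=2m$. This gives
\[
 \SL^2=\prod_{k=-m}^{m-1}(\SC-c_k)\qquad\text{on}\quad W_{\pm m}\,.
\]
By \eqref{mono}, each $c_k$ here is smaller than every $c_s$ with
$m\leq s\leq M$. So each factor is invertible on $W_{\pm m}$.

Thus $p(\SC)$ and $\SL$ are invertible in $\mathfrak H$, and so
is~$\eta$. \qed

\subsection{Proof of Lemma~\ref{ZERO}}\label{AZERO}

For $\gamma=0$, the operators $\SE$, $\SF$, $\SZ$ are the usual total spin
operators. Hence $\mathfrak H$ is an orthogonal sum of irreducible
$su(2)$--modules with spins $s\in\{s_0,s_0+1,\ldots,M\}$. Each of them has
an orthonormal basis $\om_{s,k}$ in which the generators act by
\eqref{rep} with $s$ in place of~$S$.

The rotation $U=\exp\bigl(\frac{i\pi}{2}(\SE+\SF)\bigr)$ through the angle
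$\pi$ acts in such a module by the standard formula
\[
 U\,\om_{s,k}=i^{2s}\,\om_{s,-k}\,.
\]
(For $s=\frac12$ this is the identity $e^{i\pi\sigma_1/2}=i\sigma_1$ for
the Pauli matrix $\sigma_1$. For general $s$, realize $\om_{s,k}$ as the
normalized sum of all basis tensors of weight $k$ in
$(\mathbb C^2)^{\otimes 2s}$.) But $U$ is also the tensor product of the
rotations of the individual nodes, so the same formula gives
$U=i^{2M}\SJ$. Consequently,
\[
 \SJ\,\om_{s,k}=(-1)^{M-s}\,\om_{s,-k}\,.
\]
By \eqref{rep}, $\SL\,\om_{s,k}$ is a positive multiple of $\om_{s,-k}$.
Therefore $\eta\,\om_{s,k}$ is a positive multiple of
$(-1)^{M-s}p(c_s)\,\om_{s,k}$. By \eqref{sign}, $\eta$ is diagonal with
positive entries in an orthonormal basis. \qed

\subsection{Proof of Proposition~\ref{END}}\label{AEND}

The vector $\Omega=\om_S\otimes\dots\otimes\om_S$ is an eigenvector of
$\SH$ with the eigenvalue $\lambda=(N-1)c_{2S}$. Hence so is the non--zero
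vector $v=\SF\Omega\in W_{M-1}$. The space $W_{M-1}$ has a basis
$x_1,\ldots,x_N$, where $x_n$ has $\om_{S-1}$ at the $n$--th node and
$\om_S$ elsewhere. By \eqref{glob} and \eqref{Cas}, the matrix of $\SH$ in
this basis is tridiagonal, and all entries next to the diagonal equal
$[2S]\neq0$. So the kernel of $\SH-\lambda$ in $W_{M-1}$ is spanned by
$v$. As the matrix is symmetric, the range of $\SH-\lambda$ in $W_{M-1}$
is $\{x: v^tx=0\}$, where $t$ denotes transposition in the product basis.
Since $\SF^t=\SE$, we have
\[
 v^tv=\Omega^t\,\SE\SF\,\Omega=[2M]=0\,.
\]
Thus $v$ lies in both the kernel and the range of $\SH-\lambda$, and $\SH$
has a non--trivial Jordan block. \qed

\end{document}
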